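\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathcal C}
\newcommand\Eh{\widehat E}
\newcommand\supp{\operatorname{supp}}
\newcommand\Rel{\operatorname{Rel}}
\newcommand\Stab{\operatorname{Stab}}

\title{Biautomatic Central Extensions of Hierarchically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Neumann and Reeves \cite{NR2} proved that central extensions of word hyperbolic groups are biautomatic. Rebbechi \cite{Re} extended this to geometrically finite hyperbolic groups, for classes vanishing on the parabolic subgroups, and conjectured a relatively hyperbolic version. In those settings the flats of the base group lie in subgroups which have bounded overlaps and over which the extension splits. We give an exact criterion for base groups whose product regions overlap and are nested in one another.

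Throughout, $E$ is the central extension of $G$ by a finitely generated abelian group $A$ with class $\sigma\in H^2(G;A)$. Call $\sigma$ \emph{atoroidal} if its restriction to every subgroup $\Z^2\le G$ has finite order. The other terms are defined in Section 2.

\begin{Theorem}\label{main}
Let $G$ be a relatively hierarchically hyperbolic group with commuting factors. Suppose that $\sigma$ has finite order on each peripheral factor, if there are any.
\begin{enumerate}
\item If $G$ has a hierarchical biautomatic structure $L$, then $E$ is biautomatic if and only if $\sigma$ is atoroidal. In that case $\sigma$ is $L$-regular.
\item With no assumption of biautomaticity, $\sigma$ is bounded if and only if it is atoroidal.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{apps}
The extension $E$ is biautomatic if and only if $\sigma$ is atoroidal in each of the following cases.
\begin{enumerate}
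\item $G$ acts properly and cocompactly on a CAT(0) cube complex, and some finite index subgroup acts freely with special quotient.
\item $G$ has finite index in the mapping class group of an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$.
\item $G$ is a geometrically finite hyperbolic group.
\end{enumerate}
Moreover, $E$ is always biautomatic in the following cases.
\begin{enumerate}\setcounter{enumi}{3}
\item $G$ is the mapping class group of a closed oriented surface of genus at least $3$.
\item $G$ is biautomatic and relatively hyperbolic, and $\sigma$ has finite order on each peripheral subgroup.
\end{enumerate}
\end{Theorem}

Case (3) contains Theorem 1 of \cite{Re}. Case (5), together with Theorem 2 of \cite{Re}, gives the conjecture made there. These are the cases in which the hierarchy has no orthogonality. Cases (2) and (4) take as input the biautomatic structure of Hamenst\"adt's preprint \cite{Ha}; nothing else depends on that preprint.

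\section{Introduction}

Section 2 contains the background and definitions. In Section 3 we check the geometric hypothesis for the groups that interest us. The proof of Theorem \ref{main} then has four steps.

\begin{enumerate}
\item In Section 4 we show that an efficient path can be pushed towards any given point across a bounded number of rectangles, and that these rectangles come from commuting elements.
\item In Section 5 we define \emph{recognizable} subsets of the extension. When $\sigma$ is atoroidal the rectangles lift, and it follows that products of recognizable sets are recognizable.
\item In Section 6 we build a section with recognizable hypograph, by induction up the hierarchy. At each level we maximize over words whose letters are valued by the sections already built.
\item In Section 7 the Myhill--Nerode theorem shows that this section has a regular cocycle.
\end{enumerate}
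Theorem \ref{apps} is deduced in Section 8.

The new work is in steps 2 and 3. In \cite{NR2} and \cite{Re} maximizing words fellow travel, and regularity comes from falsification by fellow travelers. Here two maximizing words can pass on opposite sides of a large flat, and recognizability takes the place of fellow traveling.

Several ideas are borrowed. Maximizing words, and the symmetrization which gives boundedness, come from \cite{NR2}, where the former are credited in part to Epstein and Fujiwara. Measuring their length in a coned-off metric comes from \cite{Re}. Steps 1 to 3 are modelled on Levi's lemma and on the closure properties of recognizable trace languages \cite{DR}. Hypotheses resembling our commuting factors occur in \cite{AB}.

For boundedness over relatively hyperbolic groups see \cite{FS}, and for a related extension theorem for quasimorphisms see \cite{T}. By \cite{FMS}, a central extension of a hierarchically hyperbolic group is hierarchically hyperbolic exactly when it is bounded. Theorem \ref{main}(2) says when this happens for groups with commuting factors.

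We do not construct the structure $L$ on the base. Biautomaticity of $G$ is necessary for that of $E$ \cite{Mo}, but we have not been able to remove the word ``hierarchical'' from Theorem \ref{main}(1).

\section{A Review of Hierarchically Hyperbolic Groups}

\subsection{Background Material}

Let $G$ be a finitely generated group with a word metric. We recall what we need of a relatively hierarchically hyperbolic structure on $G$; see \cite{BHS2} and \cite[\S1.2]{BHS3}.

There is a set of \emph{domains}. Each domain $U$ has a geodesic space $\C U$ and a projection $\pi_U$ from $G$ to $\C U$. The projections are uniformly coarsely Lipschitz and, by the usual normalization, uniformly coarsely onto. Two distinct domains are nested ($V\sqsubset U$), orthogonal ($V\perp U$) or transverse ($V\pitchfork U$). There is a largest domain $S$, chains have bounded length, and $W\sqsubseteq U\perp V$ implies $W\perp V$. If $V\sqsubset U$ or $V\pitchfork U$, there is a uniformly bounded set $\rho^V_U\subset\C U$. If $V\sqsubset U$, there is also a map $\rho^U_V$ from $\C U$ to subsets of $\C V$.

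The group acts on all these data, with finitely many orbits of domains. The spaces $\C U$ are uniformly hyperbolic outside a specified invariant set of minimal domains, which we call \emph{peripheral}. We write $d_U$ for the diameter of the union of two subsets of $\C U$, and omit $\pi_U$ from the notation.

The bounded spaces $\C U$ are uniformly bounded. We discard all such domains except $S$; this affects none of the facts below. The \emph{height} of $U$ is the largest number of domains in a chain strictly below $U$. Put
\begin{align*}
\Rel_\lambda(x,y)&=\{U: d_U(x,y)>\lambda\},\\
P_U(r)&=\{x\in G: d_V(x,\rho^U_V)\le r\text{ whenever }U\sqsubset V\text{ or }U\pitchfork V\}.
\end{align*}
A tuple $(b_U)$ is \emph{$r$-consistent} if
\begin{align*}
\min\{d_U(b_U,\rho^V_U),\ d_V(b_V,\rho^U_V)\}&\le r&&\text{for }V\pitchfork U,\\
\min\{d_U(b_U,\rho^V_U),\ d_V(b_V,\rho^U_V(b_U))\}&\le r&&\text{for }V\sqsubset U.
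\end{align*}
There is a constant $\kappa$ for which the following hold.

\begin{itemize}
\item[(H1)] The projections of an element of $G$ are $\kappa$-consistent. Conversely, an $r$-consistent tuple agrees with the projections of some element, up to an error depending only on $r$. Each $P_U(\kappa)$ is nonempty.
\item[(H2)] Let $V\sqsubset U$. A geodesic of $\C U$ avoiding the $\kappa$-neighborhood of $\rho^V_U$ has $\rho^U_V$-image of diameter at most $\kappa$. If it joins $\pi_U(x)$ to $\pi_U(y)$, then $d_V(x,y)\le\kappa$.
\item[(H3)] If $W\sqsubseteq U$ and both are transverse to $V$, then $d_V(\rho^W_V,\rho^U_V)\le\kappa$.
\item[(H4)] A uniform bound on all $d_U(x,y)$ gives a bound on $d(x,y)$.
\item[(H5)] For large $\lambda$, the set $\Rel_\lambda(x,y)$ has at most $N(\lambda)$ maximal elements. They can be numbered $U_1,\dots,U_n$ so that, whenever $i<j$ and $U_i\pitchfork U_j$,
$$d_{U_j}(x,\rho^{U_i}_{U_j})\le\kappa,\qquad d_{U_i}(y,\rho^{U_j}_{U_i})\le\kappa.$$
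\end{itemize}
These are the axioms, together with Theorem 3.1, Lemma 2.5 and Proposition 2.8 of \cite{BHS2}. The first two of these results are stated in the relative setting in \cite[\S1.2]{BHS3}. The proof of the third does not use hyperbolicity.

The words ``close'' and ``bounded'' will refer to constants depending only on the structure and on the data fixed in the statement at hand.

\subsection{Commuting Factors}

The model for the next definition is the group of mapping classes supported on a subsurface. This group also contains the twists about the boundary curves, and the set $\partial U$ allows for them.

\begin{definition}
We say that $G$ has \emph{commuting factors} if each domain $U$ is equivariantly assigned a subgroup $G_U$ and a finite set $\partial U$ of domains, as follows. We have $G_S=G$. The members of $\partial U$ have height $0$ and are orthogonal to $U$, and $\partial U$ is empty if $U$ has height $0$. Writing $\supp U=\{V:V\sqsubseteq U\}\cup\partial U$, we require:
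\begin{itemize}
\item[(F1)] $G_U$ fixes $U$, and contains $G_V$ for all $V\in\supp U$. If $U\perp V$, then $G_U$ fixes $V$ and commutes with $G_V$.
\item[(F2)] For each $r$, only finitely many $U$ satisfy $1\in P_U(r)$.
\item[(F3)] For each $r$ there is $r'$ such that, for all $U$ and $x\in P_U(r)$:
\begin{itemize}
\item[(a)] $d_V(x,gx)\le r'$ for all $g\in G_U$ and $V\notin\supp U$;
\item[(b)] for each $y\in G$ there is $g\in G_U$ with $d_V(gx,y)\le r'$ for $V\sqsubseteq U$, and $d_V(gx,x)\le r'$ for all other $V$.
\end{itemize}
\end{itemize}
The \emph{peripheral factors} are the groups $G_U$ with $U$ peripheral.
\end{definition}

Every member of $\supp U-\{U\}$ has smaller height than $U$.

\subsection{Hierarchical Structures and Regular Cocycles}

\begin{definition}
Let $r\ge1$. A sequence $(x_0,\dots,x_k)$ in $G$ is \emph{$r$-aligned} if
$$d_U(x_i,x_j)+d_U(x_j,x_l)\le c_U\,d_U(x_i,x_l)+r$$
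for all $U$ and all $i\le j\le l$. Here $c_U=r$ if $U$ is peripheral, and $c_U=1$ otherwise. The sequence is \emph{$r$-straight} if, in addition, in each peripheral domain its terms are within $r$ of $x_0$ up to some index and within $r$ of $x_k$ afterwards. A product $g_1\cdots g_k$ is aligned or straight if the sequence $1,g_1,g_1g_2,\dots$ is.

A biautomatic structure $L$ is \emph{hierarchical} if there is $r$ such that the product $\bar u\cdot\bar v$ is $r$-aligned whenever $uv\in L$. Bars denote values in $G$.
\end{definition}

For example, $L$ is hierarchical if its paths project to uniform unparametrized quasi-geodesics in every $\C U$.

Subsequences and reversals of aligned sequences are aligned. So are bounded perturbations, with a larger constant. Among sequences of bounded length, subdividing the steps by straight sequences preserves both alignment and straightness, again with a larger constant. Indeed, the errors add in a non-peripheral domain, and in a peripheral domain the subdivision only repeats terms, up to bounded error.

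A cocycle $\delta$ is \emph{$L$-regular} if, for each $h\in G$ and $a\in A$, the sets $\delta(h,G)$ and $\delta(G,h)$ are finite and the language $\{w\in L:\delta(\bar w,h)=a\}$ is regular. A class is $L$-regular if it has such a representative.

\begin{theorem}[{\cite[Theorem A, Corollaries 2.5, 2.7]{NR1}, \cite[Lemma 1.1]{NR2}}]\label{NR}
Let $L$ be a biautomatic structure on $G$.
\begin{enumerate}
\item If $\sigma$ is $L$-regular, then $E$ is biautomatic.
\item The $L$-regular classes form a subgroup, and are preserved by homomorphisms of coefficients. A class with an $L$-regular nonzero multiple is $L$-regular.
\item A class is $L$-regular if its restriction to a finite index subgroup is regular for the induced structure.
\end{enumerate}
\end{theorem}

\section{Examples}

In each of the first three examples there is a standard product region $Q_U\subset P_U(r_0)$, invariant under $G_U$. For every $x\in G$, some point of $Q_U$ is close to $x$ in all domains nested in or orthogonal to $U$. By (H4), $P_U(r)$ then lies in a bounded neighborhood of $Q_U$. So for (F2) it suffices that the $Q_U$ form a locally finite family. For (F3) it suffices to consider $x\in Q_U$, and domains nested in or orthogonal to $U$. Condition (F1) will be evident.

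\subsection{Relatively Hyperbolic Groups}\label{exrel}
The domains are $S$ and the peripheral cosets $U=gH$, and there is no orthogonality \cite[\S9]{BHS2}. The space $\C S$ is the coned-off Cayley graph, and $\pi_U$ is closest point projection. Take $G_U=gHg^{-1}$, $\partial U=\emptyset$ and $Q_U=gH$. The cosets form a locally finite family and $G_U$ is transitive on $Q_U$, so $G$ has commuting factors.

Three points $x,m,y$ in order on a quasi-geodesic are aligned. In $\C S$ this is \cite[Theorem 1.12]{DS}. For a coset $U$ we may suppose that $d_U(x,m)$ and $d_U(m,y)$ are both large. By \cite[Lemma 1.15]{Si}, the path then passes close to $\pi_U(x)$ before $m$, and close to $\pi_U(y)$ after $m$. The length of the subpath between these two places is linearly bounded in $d_U(x,y)$. Since $\pi_U$ is coarsely Lipschitz, the required inequality follows.

\subsection{Right-Angled Artin Groups}\label{exraag}
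We use the structure of \cite{BR}. A domain $U$ is a parallelism class of cosets $gA_\Lambda$ of standard subgroups, and $\pi_U$ is the gate map. The space $\C U$ is a line if $\Lambda$ is a vertex. Otherwise it is the Cayley graph of $A_\Lambda$ with respect to the union of its proper standard subgroups. No domain is peripheral.

Take $G_U=gA_\Lambda g^{-1}$, $\partial U=\emptyset$ and $Q_U=g(A_\Lambda\times A_{\operatorname{lk}\Lambda})$. These cosets form a locally finite family. The group $G_U$ is transitive on the first coordinate and fixes the second, so the factors commute in our sense.

Geodesics are aligned. Since gate maps take geodesics to geodesics, we need only compare the $\C U$-lengths of $u$, $v$ and a reduced product $uv\in A_\Lambda$, where $\Lambda$ is not a vertex. Write $uv=g_1\cdots g_n$ with $n=|uv|$ and each $g_i$ in a proper standard subgroup. After deleting cancelling pairs of letters, this product is reduced. By Levi's lemma \cite{DR}, $g_i=u_iv_i$ with $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$, where for $i<j$ the letters of $u_j$ lie in the link of each letter of $v_i$. If $i$ is least with $v_i\ne1$, then $|u|\le i+1$ and $|v|\le n-i+1$. Hence $|u|+|v|\le|uv|+2$.

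\subsection{Mapping Class Groups}\label{exmcg}
The domains are the connected essential subsurfaces other than pairs of pants \cite[\S11]{BHS2}. None is peripheral. Let $G_U$ consist of the classes supported on $U$. For nonannular $U$, let $\partial U$ consist of the annuli about its boundary curves.

Identify $G$ coarsely with the marking graph, and let $Q_U$ be the set of markings whose base contains the boundary of $U$. These sets form a locally finite family. By \cite[Proposition 3.1]{BKMM}, $Q_U$ is coarsely the product of the marking graphs of the boundary annuli and of their complementary pieces. The group $G_U$ acts coboundedly on the coordinate belonging to $U$. It moves the other coordinates boundedly, except for those in $\partial U$, and these can be restored by boundary twists. This proves (F3).

\subsection{Finite Index Subgroups}\label{exfi}
If $G$ has commuting factors, then so does a finite index subgroup $G'$, with $G'_U=G'\cap G_U$. Only (F3b) needs comment. For $x\in G'\cap P_U(r)$, the group $x^{-1}G_Ux$ belongs to a finite list by (F2). So it lies within a bounded distance of its intersection with $G'$.

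\section{Aligned Sequences and Rectangles}

In Sections 4 to 7, $G$ has commuting factors.

\begin{lemma}[Decomposition]\label{dec}
For each large $\lambda$ there are $N$, $r$ and a finite set $F$ such that every $y\in G$ has an $r$-straight expression
$$y=a_1\cdots a_nc,\qquad n\le N,\quad a_i\in G_{W_i},\quad c\in F.$$
Here $1\in P_{W_i}(r)$, and $W_i$ is a translate of a member of $\Rel_\lambda(1,y)$ by an element of $\langle G_U:U\in\Rel_\lambda(1,y)\rangle$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_n$ be as in (H5) for the pair $1,y$. Put $x_0=1$. We construct $x_i\in G_{U_i}x_{i-1}$ which is close to $y$ in every domain nested in one of $U_1,\dots,U_i$, and close to $1$ in every other domain. By (F3b) this is possible once we know that $x_{i-1}\in P_{U_i}(r)$ with $r$ bounded. The constants grow with $i$, but $n$ is bounded.

So let $U_i\sqsubset W$ or $U_i\pitchfork W$. Suppose first that $d_W(1,y)\le\lambda$. Since $d_{U_i}(1,y)$ is large, (H2) or (H1) puts $\rho^{U_i}_W$ close to both $1$ and $y$, and hence to $x_{i-1}$.

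Otherwise $W\pitchfork U_i$, by maximality of $U_i$. Let $j$ be least with $W\sqsubseteq U_j$. Then $U_j\pitchfork U_i$. If $j<i$, then (H3) and (H5) put $\rho^W_{U_i}$ within $2\kappa$ of $1$, so it is far from $y$. By (H1), $\rho^{U_i}_W$ is close to $y$, and hence to $x_{i-1}$. If $j>i$, the same argument applies with $1$ and $y$ interchanged.

Put $a_i=x_{i-1}^{-1}x_i$ and $W_i=x_{i-1}^{-1}U_i$. By (H4), $c=x_n^{-1}y$ is bounded. In each domain the $x_i$ are close first to $1$ and then to $y$, so the expression is straight.
\end{proof}

\begin{corollary}\label{convex}
Fix $U$ and $r$. The distances $d_V(1,g)$, for $g\in G_U$ and $V\notin\supp U$, are bounded. If an $r$-aligned sequence has both ends within $r$ of $G_U$, then all its terms are close to $G_U$.
\end{corollary}

\begin{proof}
We have $1\in P_U(r_0)$ for some $r_0$, so the first claim is (F3a). By alignment, each term $m$ of the sequence has $\Rel_\lambda(1,m)\subset\supp U$ for a bounded $\lambda$. Apply Lemma \ref{dec} and (F1).
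\end{proof}

\begin{definition}
A quadruple $(x,y,z,w)$ is an \emph{$r$-rectangle} if, in each domain $U$, either $d_U(x,y),d_U(w,z)\le r$ or $d_U(x,w),d_U(y,z)\le r$.
\end{definition}

\begin{lemma}[Grids]\label{grid}
Given $k$ and $r$, there is $r'$ with the following property. For each $r$-aligned $(x_0,\dots,x_k)$ and each $a\in G$ there are points $y_{ij}$, $0\le i\le j\le k$, with $y_{ii}=x_i$, such that:
\begin{enumerate}
\item $(y_{00},y_{01},\dots,y_{0k},a)$ and $(a,y_{0k},y_{1k},\dots,y_{kk})$ are $r'$-aligned;
\item each $(x_{j-1},y_{j-1,j},x_j)$ is $r'$-straight;
\item $(y_{i-1,j-1},y_{i,j-1},y_{ij},y_{i-1,j})$ is an $r'$-rectangle for $1\le i<j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prescribe the coordinates $b_U$ of $y_{ij}$. If $U$ is not peripheral, let $b_U$ be a center of the triangle $x_i,x_j,a$ in $\C U$. If $U$ is peripheral, fix $n=n(U)$ minimizing $d_U(x_n,a)$, and let $b_U=\pi_U(x_l)$, where $l$ is the element of $[i,j]$ nearest to $n$.

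In both cases, if two of $x_i,x_j,a$ are close in $\C U$, then $b_U$ is close to them. For peripheral $U$ this follows from alignment. For instance, if $a$ is close to $x_i$, then so is $x_n$, and $l$ lies between $i$ and $n$.

This gives consistency, as in \cite[Lemma 2.6]{BHS2}. If $U\pitchfork V$, then two of the three points satisfy the same alternative in the consistency inequality, and so the tuple does too. Suppose $V\sqsubset U$ and $b_U$ is far from $\rho^V_U$. Then two of the geodesics from $b_U$ to the three points avoid the $\kappa$-neighborhood of $\rho^V_U$. By (H1) and (H2) those two points, and hence $b_V$, are close to $\rho^U_V(b_U)$. So (H1) provides $y_{ij}$.

We check (1)--(3) in each domain. If $U$ is not peripheral, approximate the $k+2$ points by a tree. Up to bounded error the $x_i$ are points $t_0\le\dots\le t_k$ of a segment, $a$ projects to a point $t$ of that segment, and $y_{ij}$ is the point of $[t_i,t_j]$ nearest to $t$. Then (1) and (2) are clear. The two alternatives in (3) occur for $t\ge t_i$ and for $t<t_i$.

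If $U$ is peripheral, (2) and (3) follow in the same way, using indices in place of the $t_i$. For (1), let $i\le j\le n$. The choice of $n$ gives $d_U(x_n,a)\le d_U(x_i,a)$ and $d_U(x_i,x_n)\le2d_U(x_i,a)$. Hence
$$d_U(x_i,x_j)+d_U(x_j,a)\le r\,d_U(x_i,x_n)+r+d_U(x_n,a)\le(2r+1)d_U(x_i,a)+r.$$
So $(x_0,\dots,x_n,a)$ is aligned in $U$, and by symmetry so is $(a,x_n,\dots,x_k)$.
\end{proof}

\begin{lemma}[Rectangles commute]\label{rect}
Given $r$, there are a finite set $F$ and finitely many pairs $(B,B')$ of commuting subgroups such that every $r$-rectangle has the form
$$(x,\ xbc_1,\ xbb'c_2,\ xb'c_3),\qquad b\in B,\ b'\in B',\ c_i\in F,$$
for one of these pairs.
\end{lemma}

\begin{proof}
We may take the rectangle to be $(1,y,z,w)$. Choose $\lambda$ large compared with $r$ and $\kappa$. Put $\mathcal U=\Rel_\lambda(1,y)$ and $\mathcal V=\Rel_\lambda(1,w)$.

Let $U\in\mathcal U$ and $V\in\mathcal V$. In $\C U$ the pairs $\{1,w\}$ and $\{y,z\}$ have diameter at most $r$ and are far apart. In $\C V$ both pairs have large diameter. Thus $U\ne V$. If $V\pitchfork U$ or $V\sqsubset U$, then (H1) or (H2) puts $\rho^V_U$ close to both pairs, which is impossible. The case $U\sqsubset V$ is symmetric. So $U\perp V$.

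By (F1), the groups $\langle G_U:U\in\mathcal U\rangle$ and $\langle G_V:V\in\mathcal V\rangle$ commute. The first fixes every member of $\mathcal V$, and the second fixes every member of $\mathcal U$. By Lemma \ref{dec} and (F2) they have subgroups $B$ and $B'$, taken from a finite list, which contain elements $b$ and $b'$ close to $y$ and $w$ respectively.

If $W\notin\mathcal V$, then $d_W(b,bb')=d_{b^{-1}W}(1,b')$ is bounded, and $d_W(y,z)\le\lambda+2r$. So $d_W(bb',z)$ is bounded. Using $bb'=b'b$, the same holds for $W\notin\mathcal U$. Every domain falls under one of these cases, so $bb'$ is close to $z$ by (H4).
\end{proof}

\begin{lemma}[Straight words]\label{words}
Fix $U$. There are a constant $M$ and a set $Y_U\subset G_U$, which is the union of a finite set containing $1$ and finitely many $G_V$ with $V\in\supp U-\{U\}$, such that the following holds. Each $g\in G_U$ is a nonempty product of at most $M(d_U(1,g)+1)$ elements of $Y_U$, and this product is straight with a constant bounded in terms of $d_U(1,g)$. In particular, $G_U$ is finitely generated.
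\end{lemma}

\begin{proof}
We first find $D$ such that, for $g\in G_U$ with $d_U(1,g)>D$, there is $m\in G_U$ with
$$d_U(1,m)\le D,\qquad d_U(m,g)\le d_U(1,g)-1.$$
Choose $a\in G$ projecting close to the point at distance $D_1$ along a geodesic from $\pi_U(1)$ to $\pi_U(g)$. If $U$ is peripheral, (F3b) gives $m\in G_U$ close to $a$ in $\C U$. Otherwise take the point $y_{01}$ of Lemma \ref{grid} for $(1,g)$ and $a$, and move it to a nearby point $m\in G_U$ by Corollary \ref{convex}. Then $m$ is close to $a$ in $\C U$, and $(1,m,g)$ is uniformly straight. The errors do not depend on $D_1$, so a large $D_1$ and a larger $D$ will do.

By iteration, $g$ is a product of at most $d_U(1,g)+1$ elements $m\in G_U$ with $d_U(1,m)\le D$. For a large $\lambda$, all such $m$ satisfy $\Rel_\lambda(1,m)\subset\supp U-\{U\}$. Apply Lemma \ref{dec} to each of them, and use (F2) to obtain $Y_U$.

For non-peripheral $U$, straightness follows by subdivision. For peripheral $U$ it is automatic, since $Y_U$ is finite and the length of the product is bounded in terms of $d_U(1,g)$. Finite generation follows by induction on height.
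\end{proof}

\section{Recognizable Sets}

In Sections 5 and 6 we assume that $A=\Z$, that $\sigma$ is atoroidal, and that $\sigma$ has finite order on each peripheral factor.

Let $\Eh$ be the central extension of $G$ by $\R$ obtained from $E$, and let $E_m=E\cdot\frac1m\Z\le\Eh$. The image of $e\in\Eh$ in $G$ is $\bar e$. We write $e+t$ for the product of $e$ with $t\in\R$. Each fiber is thus an ordered affine line, so elements of one fiber can be compared, subtracted and averaged. We write $e\lesssim e'$ if $e-e'$ is bounded above, and $e\approx e'$ if it is bounded.

\emph{Lifts of commuting elements commute.} Indeed, the commutator of lifts is an alternating bilinear $\R$-valued form on an abelian group $\langle a,b\rangle\le G$. It vanishes by hypothesis if this group is $\Z^2$, and automatically if the rank is at most one.

\subsection{Splitting a Product}

A \emph{pattern} of length $k$ consists of unions of fibers $P_j,Q_j\subset\Eh$, $1\le j\le k$, and maps $p_j\mapsto p_j'$ and $q_j\mapsto q_j'$. Each map has the form $e\mapsto c_1ec_2$ for some fixed $c_1,c_2\in\Eh$, and we require
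\begin{equation}\label{pattern}
p_1q_1\cdots p_kq_k=p_1'\cdots p_k'\,q_1'\cdots q_k'\qquad\text{for all }p_j\in P_j,\ q_j\in Q_j.
\end{equation}

\begin{lemma}\label{split}
Given $k$ and $r$, there are $r'$ and finitely many patterns with the following property. Suppose $g_1\cdots g_k$ is $r$-aligned and equals $ab$, where $a,b\in G$. Then, for one of the patterns, there are $p_j\in P_j$, $q_j\in Q_j$ and $c\in G$ such that
$$g_j=\bar p_j\bar q_j,\qquad a=\bar p_1'\cdots\bar p_k'\,c,\qquad b=c^{-1}\bar q_1'\cdots\bar q_k',$$
and all these products are $r'$-aligned.
\end{lemma}

\begin{proof}
Apply Lemma \ref{grid} to the partial products $x_j$ and the point $a$. Let $\bar p_1,\bar q_1,\dots,\bar p_k,\bar q_k$ label the steps of the path $x_0,y_{01},x_1,y_{12},\dots,x_k$. Push this path across the rectangles of the grid, in order of increasing $j-i$. The result is the path $y_{00},\dots,y_{0k},\dots,y_{kk}$.

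By Lemma \ref{rect}, each push replaces consecutive labels $u\in Bc_1$ and $v\in c_1^{-1}B'c_2$ by
$$v'=c_1vc_2^{-1}c_3,\qquad u'=c_3^{-1}uc_1^{-1}c_2,$$
where $(B,B',c_1,c_2,c_3)$ comes from a finite list. Fix lifts of the $c_i$. Since lifts of commuting elements commute, $uv=v'u'$ holds in $\Eh$ for \emph{all} $u$ over $Bc_1$ and $v$ over $c_1^{-1}B'c_2$.

Each push exchanges a translate of one $q_i$ with a translate of one $p_j$. A sequence of $k(k-1)/2$ entries from the list therefore imposes separate conditions on the individual $\bar p_j$ and $\bar q_i$, and defines a pattern. Take $c=y_{0k}^{-1}a$. The alignment claims are parts (1) and (2) of Lemma \ref{grid}.
\end{proof}

\subsection{Boxes}

\begin{definition}
A \emph{box} for $\Omega\subset\Eh$ is a tuple $(X_1,\dots,X_k)$ of subsets of $\Eh$ with $X_1\cdots X_k\subset\Omega$. The set $\Omega$ is \emph{recognizable} if, for all $k$ and $r$, it has finitely many boxes with this covering property: whenever $\omega\in\Omega$ and $\bar\omega=g_1\cdots g_k$ is $r$-aligned, one of the boxes contains lifts $u_j\in X_j$ of the $g_j$ with $\omega=u_1\cdots u_k$.
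\end{definition}

\begin{lemma}\label{product}
Sets with finite image in $G$ are recognizable. Finite unions and products of recognizable sets are recognizable.
\end{lemma}

\begin{proof}
The claim about unions is clear. By (H4), an element of $G$ has only finitely many $r$-aligned factorizations of length $k$. So a subset of one fiber is covered by finitely many boxes, in which $X_2,\dots,X_k$ are singletons.

Let $\Omega$ and $\Omega'$ be recognizable, and fix $k$ and $r$. Choose a pattern from Lemma \ref{split}. From the finite families for $k+1$ and $r'$, choose a box $(X_1,\dots,X_{k+1})$ for $\Omega$ and a box $(X_0',\dots,X_k')$ for $\Omega'$. Put
$$Z_j=\{p_jq_j: p_j\in P_j,\ q_j\in Q_j,\ p_j'\in X_j,\ q_j'\in X_j'\},\qquad I=X_{k+1}X_0'\cap\R.$$
By \eqref{pattern} and the centrality of $I$,
$$IZ_1\cdots Z_k\subset X_1\cdots X_k\,I\,X_1'\cdots X_k'\subset\Omega\Omega'.$$
So $(IZ_1,Z_2,\dots,Z_k)$ is a box for $\Omega\Omega'$. There are finitely many such boxes.

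Suppose $\omega\in\Omega$, $\omega'\in\Omega'$, and $\bar\omega\bar\omega'=g_1\cdots g_k$ is $r$-aligned. Apply Lemma \ref{split} with $a=\bar\omega$ and $b=\bar\omega'$. The $p_j$ and $q_j$ can be moved freely in their fibers. So the covering properties let us write $\omega=p_1'\cdots p_k'e$ and $\omega'=e'q_1'\cdots q_k'$, with the factors in suitable boxes and $\bar e'=\bar e^{-1}$. Then $ee'\in I$ and $\omega\omega'=(ee')p_1q_1\cdots p_kq_k$, as required.
\end{proof}

\subsection{Good Sections}

The \emph{hypograph} of a section $s:G_U\to\Eh$ is $\Omega_s=\{e:\bar e\in G_U,\ e\le s(\bar e)\}$. We call $s$ \emph{good} if its image lies in some $E_m$, its hypograph is recognizable, and
$$s(g)s(h)\le s(gh)\qquad\text{for all }g,h\in G_U.$$

\begin{lemma}\label{good}
\begin{enumerate}
\item If $s$ is good and $a\in G_U$ is fixed, then $s(ga)\approx s(g)s(a)$ and $s(ag)\approx s(a)s(g)$.
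\item If $s$ is good and $k,r$ are fixed, then $s(g_1\cdots g_k)\approx s(g_1)\cdots s(g_k)$ for $r$-aligned products in $G_U$.
\item Conjugates and finite averages of good sections are good.
\item A section $G_U\to E_m$ which is a homomorphism is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $s(g)s(a)\le s(ga)\le s(g)s(a^{-1})^{-1}$, and similarly on the left.

(2) By induction we may take $k=2$. Write $s(g_1g_2)=u_1u_2$, with lifts $u_i$ in one of finitely many boxes $(X_1,X_2)$. For each box that occurs, fix $v\in X_2$ lying over $G_U$. Then $u_1v\le s(g_1\bar v)$, so $u_1\lesssim s(g_1)$ by (1). Likewise $u_2\lesssim s(g_2)$.

(3) Conjugates are covered by Lemma \ref{product}. For an average, choose one box for each section, and let the $j$th entry of the new box consist of the fiberwise averages of elements of their $j$th entries. The product of averages is the average of the products, so these are boxes and they have the covering property.

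(4) By Corollary \ref{convex}, the partial products of an aligned factorization of an element of $G_U$ lie in cosets $G_U\bar c_j$. Here the $c_j$ come from a finite subset of $E$, and $c_0=c_k=1$. Use the boxes with entries $c_{j-1}^{-1}\Omega_sc_j$.
\end{proof}

\section{Maximizing Words}

The goal of this section is the following result.

\begin{proposition}\label{sections}
There are good sections $s_U:G_U\to\Eh$, one for each domain, such that:
\begin{itemize}
\item[(i)] for each $U$ and $g$, the section $s_{gU}$ is at bounded distance from the conjugate of $s_U$ by $g$;
\item[(ii)] for each $U$ and $V$, we have $s_U\approx s_V$ on $G_U\cap G_V$;
\item[(iii)] $s_U$ is a homomorphism if $U$ is peripheral, or if $U$ has height $0$ and $G_U$ is abelian.
\end{itemize}
\end{proposition}

We use induction on height. Fix $h\ge0$, call domains of height less than $h$ \emph{low}, and assume that the low domains have been given good sections satisfying (i)--(iii).

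\subsection{Values of Letters}

A \emph{piece} is either a coset $G_Vc$ with $V$ low, or a singleton $\{c\}$. An \emph{alphabet} is a finite union of pieces, and its elements are \emph{letters}. Since $gG_V=G_{gV}g$, inverses and two-sided translates of alphabets are alphabets.

Fix a lift $\tilde c\in E$ of each $c\in G$. On the piece $G_Vc$ we have the section $g\mapsto s_V(gc^{-1})\tilde c$, and on $\{c\}$ we have $\tilde c$. Enumerate the pieces, with their descriptions, and let $[g]$ be the lift of $g$ given by the first piece containing it.

\begin{lemma}\label{values}
Let $g$ range over a fixed alphabet.
\begin{enumerate}
\item On a fixed piece $G_Vc$ we have $[g]\approx s_V(gc^{-1})\tilde c$.
\item For fixed $c_1,c_2$ we have $[c_1gc_2]\approx\tilde c_1[g]\tilde c_2$. Also $[g][g^{-1}]\lesssim1$.
\item Fix $k$ and $r$. If $g=g_1\cdots g_k$ is $r$-aligned, then the $g_j$ lie in a fixed larger alphabet, and $[g]\approx[g_1]\cdots[g_k]$.
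\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty intersection $G_Vc\cap G_Wc'$ is a coset $(G_V\cap G_W)g_0$. On it the two sections differ boundedly, by (ii) and Lemma \ref{good}(1). Each piece has finitely many predecessors, so (1) follows. Part (2) follows from (1), property (i), and the inequality $s_V(a)s_V(a^{-1})\le s_V(1)\le1$.

For (3), singletons give only finitely many cases, so let $g\in G_Vc$. By Corollary \ref{convex} the partial products lie in cosets $G_Vc_j$, with $c_j$ bounded, $c_0=1$ and $c_k=c$. The elements $c_{j-1}g_jc_j^{-1}$ form an aligned product in $G_V$. Apply Lemma \ref{good}(2), and then (1) and (2).
\end{proof}

\begin{lemma}[Aligned words are nearly maximizing]\label{compare}
Fix an alphabet and numbers $n,k,r$. Suppose $f_1\cdots f_n=g_1\cdots g_k$, where all factors are letters and the second product is $r$-aligned. Then
$$[f_1]\cdots[f_n]\lesssim[g_1]\cdots[g_k].$$
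\end{lemma}

\begin{proof}
We use induction on $n$, for all alphabets and all $k,r$ at once. If $n=0$, there are only finitely many possibilities for the $g_j$.

For $n>0$, apply Lemma \ref{split} with $a=f_1$ and $b=f_2\cdots f_n$. By Lemma \ref{values}, all the resulting factors lie in a fixed larger alphabet. Choose the lifts $p_j=[\bar p_j]$ and $q_j=[\bar q_j]$. Then $p_j'\approx[\bar p_j']$, $q_j'\approx[\bar q_j']$ and $p_jq_j\approx[g_j]$. Lemma \ref{values}(3) and the inductive hypothesis give
$$[f_1]\approx p_1'\cdots p_k'[c],\qquad [f_2]\cdots[f_n]\lesssim[c^{-1}]q_1'\cdots q_k'.$$
Multiply these, and use $[c][c^{-1}]\lesssim1$ and \eqref{pattern}.
\end{proof}

\subsection{The Maximizing Section}

Fix a non-peripheral domain $U$ of height $h$, and let $Y_U$ and $M$ be as in Lemma \ref{words}. Let $\Lambda_0$ be the union of the hypographs of the sections $s_V$, for the groups $G_V$ making up $Y_U$, and of the section $c\mapsto\tilde c$ over its finite part. For $y\in Y_U$, let $\hat y$ be the largest element of $\Lambda_0$ over $y$. Thus $\hat y\approx[y]$.

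If $W\in\partial U$, then $G_W$ is central in $G_U$ by (F1), so $s_W$ is a homomorphism by (iii). Hence
$$T=\prod_{W\in\partial U}s_W(G_W)$$
is a central subgroup of the preimage of $G_U$. By Corollary \ref{convex}, $d_U(1,y)$ is bounded for $y\in Y_U\cup\overline T$.

A \emph{word} for $g\in G_U$ is an expression $g=y_1\cdots y_n\bar\tau$, with $n\ge1$, $y_i\in Y_U$ and $\tau\in T$. Its length is $n$, and its vertices are the products $y_1\cdots y_i$. Given a positive integer $C$, its \emph{value} is
$$\hat y_1\cdots\hat y_n\tau-Cn.$$

\begin{lemma}\label{max}
For large $C$, each $g\in G_U$ has a word of maximal value $s(g)$. The vertices of these maximizing words project to uniform quasi-geodesics in $\C U$. For each low $V$ we have $s\approx s_V$ on $G_U\cap G_V$.
\end{lemma}

\begin{proof}
Call a word \emph{$K$-tight} if each subword of length $n\le K$ satisfies $n\le M(d+1)$, where $d$ is the $d_U$-distance between its ends. Consecutive vertices are close in the hyperbolic space $\C U$. By the local-to-global principle \cite[Chapter 3]{CDP}, we can fix $K$ so that $K$-tight words project to uniform quasi-geodesics.

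Replace a subword of length at most $K$ by the straight word of Lemma \ref{words}. By Lemma \ref{compare}, this lowers $\hat y_1\cdots\hat y_n$ by at most some constant $C_0$. Take $C>C_0$. Then a word which is not $K$-tight can be replaced by a shorter word of larger value.

The $K$-tight words for a given $g$ have bounded length. So their values are bounded above, by Lemma \ref{compare}. All values lie in one $E_m$. Hence the maximum exists, and it is attained only by $K$-tight words.

Now let $g\in G_U\cap G_V$ with $V$ low. Since $U\notin\supp V$, the distance $d_U(1,g)$ is bounded. So a maximizing word and the straight word for $g$ both have bounded length. Comparing the former with the one-letter product $g$ gives $s(g)\lesssim[g]$. Comparing $g$ with the latter gives $[g]\lesssim s(g)$.
\end{proof}

\begin{lemma}\label{star}
The section $s$ is good.
\end{lemma}

\begin{proof}
Put $\Lambda=T\Lambda_0-C$. Since $T$ is central, $\Omega_s=\bigcup_{n\ge1}\Lambda^n$. So $\Omega_s$ is a semigroup, which says that $s(g)s(g')\le s(gg')$. The set $\Lambda$ is a translate of the product of $\Lambda_0$ with the hypographs of the $s_W$, $W\in\partial U$. By Lemma \ref{product}, each set $\Lambda^{\le N}=\bigcup_{1\le n\le N}\Lambda^n$ is therefore recognizable. We must show that $\Omega_s$ is.

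Fix $k$ and $r$. Let $\omega\in\Omega_s$, and let $1=x_0,\dots,x_k=\bar\omega$ be $r$-aligned. Let $\gamma$ be a geodesic from $x_0$ to $x_k$ in $\C U$. Each $x_j$ projects close to a point $\gamma(t_j)$, with $t_0\le\dots\le t_k$. A maximizing word for $\bar\omega$ also follows $\gamma$. Let $D$ be a large constant; the closeness constants below do not depend on it. Call the step $j$ \emph{long} if $t_j-t_{j-1}>3D$.

For each long step, choose vertices $v_j^-$ and $v_j^+$ of the maximizing word which project close to $\gamma(t_{j-1}+D)$ and $\gamma(t_j-D)$. For large $D$, these are distinct interior vertices, and they occur in the order of their parameters.

Next multiply these vertices by elements of $\overline T$, so that in every $W\in\partial U$ the point $v_j^-$ is close to $x_{j-1}$ and $v_j^+$ is close to $x_j$. This is possible by (F3b), because $G_U$ fixes $W$ and so lies in some $P_W(r_0)$. The projections to $\C U$ move only a bounded distance.

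Consecutive long steps $j<l$ determine a \emph{block}
$$(v_j^+,x_j,\dots,x_{l-1},v_l^-).$$
There are also an initial block starting at $x_0$ and a final block ending at $x_k$. If no step is long, the whole sequence is the only block. We claim that blocks are uniformly aligned. We check this for the displayed block, one domain $W$ at a time; the initial and final blocks are treated in the same way.

\begin{itemize}
\item If $W=U$ or $W\in\partial U$, it holds by construction.
\item If $W\notin\supp U$, all terms are close to $1$, by Corollary \ref{convex}.
\item Suppose $W\sqsubset U$ and $d_W(x_0,v_j^+)>\kappa$. By (H2), $\rho^W_U$ is close to the part of $\gamma$ before $t_j-D$. As $D$ is large, (H2) now shows that $x_j,\dots,x_{l-1},v_l^-$ are pairwise within $\kappa$ in $\C W$. Only one step of the block can be large, so the block is aligned in $W$. The case $d_W(v_l^-,x_k)>\kappa$ is symmetric.
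\item For the remaining $W\sqsubset U$, the block is close in $\C W$ to the aligned sequence $(x_0,x_j,\dots,x_{l-1},x_k)$.
\end{itemize}

The ends of a block are a bounded distance apart in $\C U$, in terms of $k$, $r$ and $D$. So the corresponding part of the maximizing word has length at most some $N=N(k,r)$. The set $\Lambda$ is invariant under $T$ and closed downwards in each fiber. Cutting the word at the chosen vertices therefore gives
$$\omega=\omega_0\eta_1\omega_1\cdots\eta_p\omega_p.$$
Here each $\omega_i\in\Lambda^{\le N}$ joins the ends of a block, and each $\eta_i\in\Omega_s$ joins some $v_j^-$ to $v_j^+$.

Factor each $\omega_i$ along its block, using one of finitely many boxes for $\Lambda^{\le N}$. A step $j$ which is not long receives an entry $X_j$ from the box of its block. A long step $j$ receives the last entry $X^-$ of the preceding box and the first entry $X^+$ of the following box; put $X_j=X^-\Omega_sX^+$. Since $\Omega_s$ is a semigroup, $(X_1,\dots,X_k)$ is a box for $\Omega_s$. It contains the required factorization of $\omega$, and only finitely many boxes arise in this way.
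\end{proof}

\subsection{Averaging}

\begin{lemma}\label{outer}
For every domain $U$, the image of $\Stab(U)$ in $\operatorname{Out}(G_U)$ is finite.
\end{lemma}

\begin{proof}
The group $\Stab(U)$ permutes the finite set $\partial U$. So for some $r$ it lies in $P_W(r)$ for every $W\in\{U\}\cup\partial U$. Let $g\in\Stab(U)$. By (F3b), after multiplying $g$ on the left by an element of $G_U$, we may assume that $d_V(1,g)$ is uniformly bounded for $V\in\supp U$.

Let $y$ belong to a fixed finite generating set of $G_U$, and put $z=gyg^{-1}\in G_U$. For $V\in\supp U$, the right side of
$$d_V(1,z)\le d_V(1,g)+d_V(g,gy)+d_{z^{-1}V}(g,1)$$
is bounded. For other $V$, the distance $d_V(1,z)$ is bounded by Corollary \ref{convex}. By (H4) there are finitely many possibilities for $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sections}]
Choose one $U$ from each orbit of domains of height $h$.

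Suppose $U$ is as in (iii), so that $h=0$. Then $\sigma$ has finite order on $G_U$. For peripheral $U$ this is the hypothesis. For abelian $G_U$ it holds because the preimage of $G_U$ in $E$ is finitely generated abelian. So there is a homomorphic section $s:G_U\to E_m$, and it is good by Lemma \ref{good}(4). For any other $U$, take the good section $s$ of Lemmas \ref{max} and \ref{star}.

Conjugation by a fixed element of $G_U$ changes $s$ boundedly. Conjugation by an element centralizing $G_U$ does not change it, since lifts of commuting elements commute. Choose finitely many elements of $\Stab(U)$, one for each element of its image in $\operatorname{Out}(G_U)$, and let $s_U$ be the average of the corresponding conjugates of $s$. This section is good, and is at bounded distance from each of its $\Stab(U)$-conjugates. It is a homomorphism if $s$ is. Transporting it along the orbit of $U$ gives (i) and (iii).

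When $V$ is low, (ii) follows from Lemma \ref{max} and property (i) for low domains. Finally, let $U\ne V$ both have height $h$, and let $g\in G_U\cap G_V$. Neither domain is in the support of the other, so $d_U(1,g)$ and $d_V(1,g)$ are bounded. Lemma \ref{words} gives uniformly straight expressions $g=y_1\cdots y_n=z_1\cdots z_l$ of bounded length, over $Y_U$ and $Y_V$ respectively. By Lemma \ref{good}(2) and the case of (ii) already proved,
$$s_U(g)\approx[y_1]\cdots[y_n],\qquad s_V(g)\approx[z_1]\cdots[z_l].$$
Lemma \ref{compare}, applied in both directions, gives $s_U(g)\approx s_V(g)$.
\end{proof}

\section{Proof of Theorem 1}

For the moment keep the assumptions of Sections 5 and 6. Let $s=s_S:G\to E_m$, and put
$$\delta(g,g')=s(gg')-s(g)s(g')\ge0.$$
The integral cocycle $m\delta$ represents $-m\sigma$.

\begin{lemma}\label{regular}
Let $H\le G$, and let $L$ be a biautomatic structure on $H$ such that the products $\bar u\cdot\bar v$, for $uv\in L$, are uniformly aligned in $G$. Then $\sigma|_H$ is $L$-regular.
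\end{lemma}

\begin{proof}
By Theorem \ref{NR}(2), it suffices to show that $m\delta|_H$ is $L$-regular. Fix $f\in H$. The sets $\delta(f,H)$ and $\delta(H,f)$ are finite by Lemma \ref{good}(1).

Choose $r$ so that both $\bar u\cdot\bar v$ and $\bar u\cdot(\bar vf)$ are $r$-aligned whenever $uv\in L$. Let $(X_t,X_t')$ be the finitely many boxes for $\Omega_s$ with $k=2$ and this $r$. We may assume that their entries are nonempty. Define
$$\alpha_t(g)=\sup\{e-s(g):e\in X_t,\ \bar e=g\},$$
with $\sup\emptyset=-\infty$, and define $\beta_t$ in the same way from $X_t'$. As in the proof of Lemma \ref{good}(2), these functions are bounded above, say by an integer $C'$. The two properties of the boxes give
\begin{equation}\label{rank}
\delta(g,g')=\max_t\,\bigl(\alpha_t(g)+\beta_t(g')\bigr)\qquad\text{whenever }g\cdot g'\text{ is $r$-aligned}.
\end{equation}
Since $\delta$ takes values in $\frac1m\Z$, this remains true after rounding each $\alpha_t$ down and each $\beta_t$ up to $\frac1m\Z$. Since $\delta\ge0$, it remains true after replacing all values of $\alpha_t$ below $-C'$ by $-\infty$. The vector $\alpha(g)=(\alpha_t(g))_t$ now takes finitely many values.

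For $uv\in L$, the cocycle identity reads
$$\delta(\bar u\bar v,f)=\delta(\bar u,\bar vf)-\delta(\bar u,\bar v)+\delta(\bar v,f).$$
By \eqref{rank}, this number depends only on $\alpha(\bar u)$ and $v$. So, for fixed $a$, the set
$$\{v:uv\in L,\ \delta(\bar u\bar v,f)=a\}$$
depends only on $\alpha(\bar u)$ and on the state reached by $u$ in a deterministic automaton for $L$. There are finitely many such sets. By the Myhill--Nerode theorem, $\{w\in L:\delta(\bar w,f)=a\}$ is regular.
\end{proof}

\begin{lemma}\label{bounded}
The class $\sigma$ is bounded.
\end{lemma}

\begin{proof}
Following \cite{NR2}, let $q(g)$ be the average of $s(g)$ and $s(g^{-1})^{-1}$. Then $q(g^{-1})=q(g)^{-1}$. By Lemma \ref{good}(2), $q(gg')\approx q(g)q(g')$ on aligned products.

Given $x_1,x_2,x_3\in G$, Lemma \ref{grid} with $k=1$ provides $y$ such that $(x_i,y,x_j)$ is uniformly aligned for all $i\ne j$. Thus $q(x_i^{-1}x_j)\approx q(x_i^{-1}y)q(y^{-1}x_j)$. Multiplying around the triangle gives
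$$q(x_1^{-1}x_2)\,q(x_2^{-1}x_3)\,q(x_3^{-1}x_1)\approx1.$$
Rounding $q$ down to $E$ gives a section with bounded cocycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be any finitely generated abelian group, and suppose that $\sigma$ is atoroidal. Write $A$ as the sum of a finite group and copies of $\Z$. Each $\Z$-component of $\sigma$ satisfies the assumptions of Section 5. So it is bounded by Lemma \ref{bounded}, and in case (1) it is $L$-regular by Lemma \ref{regular}. The finite component is bounded and has finite order. Hence $\sigma$ is bounded. In case (1), Theorem \ref{NR} shows that $\sigma$ is $L$-regular and that $E$ is biautomatic.

Conversely, suppose that $\sigma$ has infinite order on some $\Z^2\le G$. Then $\sigma$ is not bounded, since $H^2_b(\Z^2;\R)=0$. The preimage of this subgroup in $E$ is finitely generated and nilpotent, but not virtually abelian. Polycyclic subgroups of biautomatic groups are virtually abelian \cite{GS}, so $E$ is not biautomatic.
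\end{proof}

\section{Proof of Theorem 2}

The converse just proved applies to every group $G$. So only biautomaticity needs to be shown.

\emph{Case (1).} By Theorem \ref{NR}, it suffices to show that each atoroidal class in $H^2(G;\Z)$ is regular for one fixed structure. Let $L$ be the biautomatic structure given by normal cube paths \cite{NiR}, \cite[Corollary 8.1]{Sw}. The vertices of a normal cube path lie on a combinatorial geodesic.

By \cite{HW}, some finite index subgroup $H\le G$ embeds in a right-angled Artin group, and is a retract of a finite index subgroup $G'$ of that group. Moreover, the cube complex embeds $H$-equivariantly as a convex subcomplex of the universal cover of the Salvetti complex. By \S\ref{exraag} and \S\ref{exfi}, the group $G'$ has commuting factors, and the structure induced by $L$ on $H$ satisfies the hypothesis of Lemma \ref{regular}.

Pull $\sigma|_H$ back to $G'$ by the retraction. In the resulting extension lifts of commuting elements still commute, so the pullback is atoroidal. Its restriction to $H$ is $\sigma|_H$, which is therefore regular by Lemma \ref{regular}. Now apply Theorem \ref{NR}(3).

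\emph{Case (2).} Hamenst\"adt \cite{Ha} constructs a biautomatic structure on the mapping class group whose paths follow splitting sequences of complete train tracks, up to bounded distance. Such sequences project to uniform unparametrized quasi-geodesics in the curve graph of every essential subsurface \cite{MMS}. So this structure is hierarchical, as is the structure it induces on a finite index subgroup. Apply \S\ref{exmcg}, \S\ref{exfi} and Theorem \ref{main}.

\emph{Case (4).} Here $H^2(G;\mathbb Q)$ has dimension one \cite{KS}. It is spanned by Meyer's signature cocycle \cite{Me}, which is bounded. So every class is atoroidal, and case (2) applies.

\emph{Case (5).} Choose a biautomatic structure with one word for each element. Its paths are uniform quasi-geodesics \cite[Theorem 3.3.4]{E}, so it is hierarchical by \S\ref{exrel}. Every $\Z^2$ is conjugate into a peripheral subgroup, so $\sigma$ is atoroidal. Apply Theorem \ref{main}.

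\emph{Case (3).} The group $G$ is biautomatic \cite[Chapter 11]{E}, and it is hyperbolic relative to finitely generated virtually abelian subgroups. An atoroidal class has finite order on $\Z^n$, where classes are determined by their commutator forms. By transfer, it has finite order on each peripheral subgroup. So case (5) applies. \qed

\end{document}
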